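\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title[Slit Tori and Periodic Points]{Slit Tori and Periodic Points: A Short Proof of the Classification in Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Apisa's theorem that a periodic point on a primitive genus two translation surface is a Weierstrass point or a golden point. On the eigenform loci, the argument uses Dehn twists on two tori glued along a slit. It replaces degeneration to Teichm\"uller curves with a comparison of the heights of the two tori in two directions, and this comparison singles out discriminant five.
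\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The group $\GL^+(2,\R)$ acts on strata of translation surfaces, with or without marked points, and its orbit closures are linear manifolds by Eskin-Mirzakhani~\cite{EM} and Eskin-Mirzakhani-Mohammadi~\cite{EMM}. A nonsingular point $p$ of a translation surface $(X,\omega)$ is \emph{periodic} if marking it does not increase the dimension of the orbit closure. A surface of genus two is \emph{primitive} if it is not a translation cover of a torus.

McMullen~\cite{Mc07} showed that a primitive surface of genus two has a closed orbit, an orbit dense in its stratum, or an orbit dense in an eigenform locus $\Omega E_D(1,1)$. This locus consists of the forms in $\mathcal H(1,1)$ that are eigenforms for real multiplication by the quadratic order of discriminant $D$. In the first two cases all periodic points are Weierstrass points, by M\"oller~\cite{Mol} and Apisa~\cite{ApisaStrata} respectively.

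The \emph{golden eigenform locus} $\Omega E_5(1,1)$ behaves differently. Kumar and Mukamel~\cite{KM}, proving a conjecture of Wright, showed that it carries two further periodic points, which are exchanged by the hyperelliptic involution. These are the \emph{golden points}. Apisa~\cite[Theorem 1]{Apisa} completed the classification by treating all of the eigenform loci. We give a new proof of his result.

\begin{theorem}[Apisa]\label{T}
Let $p$ be a periodic point on a primitive translation surface $(X,\omega)$ of genus two. Either $p$ is a Weierstrass point, or the orbit closure of $(X,\omega)$ is the golden eigenform locus and $p$ is a golden point.
\end{theorem}

\noindent Our approach is to write an eigenform as two tori glued along a slit $[0,\sigma]$ and to vary $\sigma$. The periodic point then moves according to a formula $c+\kappa\sigma$ with $\kappa$ real. Dehn twists show that $2c=0$ and that the point never passes from one horizontal cylinder to another. If $0\le\kappa\le1$, it follows quickly that the point is a Weierstrass point. Otherwise it moves so fast that it only has room in the taller of the two tori. For $D>5$ the tori can be chosen so that one is taller and the other is wider, and a quarter turn gives a contradiction. For $D=5$ the tori are squares of sides $\phi$ and $1$, where $\phi$ is the golden ratio, and only the points $\phi\sigma$ and $(1-\phi)\sigma$ of the larger square remain.

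The proof in~\cite{Apisa} degenerates the marked surface in the partial compactification of Mirzakhani-Wright~\cite{MW} and applies M\"oller's theorem to the limits. It also uses the uniqueness of the decagon curve~\cite{Mc06}, the cusps of that curve, and a case analysis for each of three cylinders. Our treatment of the eigenform loci uses none of these. As in~\cite{Apisa}, we quote the earlier results on closed orbits and strata, but they serve only to dispose of those two cases.

Several ideas are borrowed. Following the point through a family of three-cylinder surfaces, and showing that it stays in one cylinder, comes from~\cite{Apisa}, although the proof of Lemma~\ref{L:stay} is different. The slit tori are among the prototypes of McMullen~\cite{Mc07}. Lemma~\ref{L:twist} is a two-parameter version of the rational height argument for periodic points, for which see Gutkin-Hubert-Schmidt~\cite{GHS} and Apisa~\cite{ApisaStrata}. Freedman~\cite{Fre} used that argument to reprove M\"oller's theorem in $\mathcal H(2)$.

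Section~\ref{S:tori} states the quoted results and describes the slit tori. Theorem~\ref{T} is proved in Section~\ref{S:proof}.

\section{Eigenforms and Slit Tori}\label{S:tori}

We will use the following three results.

\begin{thm}[Eskin-Mirzakhani-Mohammadi~\cite{EM,EMM}]\label{T:EMM}
An orbit closure in a stratum, possibly with marked points, is the image of a connected manifold under a proper immersion. In period coordinates this immersion locally parametrizes complex linear subspaces defined over $\R$.
\end{thm}

\begin{thm}[McMullen~\cite{Mc07}]\label{T:Mc}
The orbit closure of a primitive surface of genus two is a closed orbit, a stratum, or $\Omega E_D(1,1)$ with $D$ not a square. The last is a suborbifold of $\mathcal H(1,1)$ of complex dimension three.
\end{thm}

\begin{thm}[M\"oller~\cite{Mol}, Apisa~\cite{ApisaStrata}]\label{T:known}
If the orbit of a primitive surface of genus two is closed, or is dense in its stratum, then its periodic points are Weierstrass points.
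\end{thm}

Fix a nonsquare discriminant $D>0$. Write $D=e^2+4m$ with $e\in\{0,1\}$, and let $\alpha=(e+\sqrt D)/2$ be the positive root of $x^2-ex-m$. Then $\alpha>1$ is irrational and $m/\alpha=\alpha-e$. The polynomial is positive at $x=m$ unless $m\le e+1$, which for nonsquare $D$ means that $D=5$. Therefore
\begin{equation}\label{E:alpha}
1<\alpha<m \quad\text{if } D>5, \qquad\qquad m=1,\ \alpha=\phi \quad\text{if } D=5.
\end{equation}

Identify $\Z^2$ with $\Z+i\Z$. The letter $\Lambda$ will always denote a subgroup of index $m$ in $\Z^2$. Set
\[ E_1=\C/\alpha\Z^2, \qquad E_2=\C/\Lambda. \]
When $\sigma\ne0$ and the segment $[0,\sigma]$ embeds in both tori, cut both along it and glue the left bank of each slit to the right bank of the other. Call the resulting surface $X(\Lambda,\sigma)\in\mathcal H(1,1)$. Its zeros are the ends of the slit. The hyperelliptic involution is $z\mapsto\sigma-z$ on each torus, and the Weierstrass points are the points $c+\sigma/2$ where $c$ has order two in $E_1$ or $E_2$. Since $\SL(2,\Z)$ preserves $\alpha\Z^2$,
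\begin{equation}\label{E:action}
g\cdot X(\Lambda,\sigma)=X(g\Lambda,g\sigma) \qquad\text{for } g\in\SL(2,\Z).
\end{equation}

\begin{lemma}\label{L:model}
Let $\Lambda_0=m\Z+i\Z$. Then $X(\Lambda_0,\sigma)$ belongs to $\Omega E_D(1,1)$.
\end{lemma}
\begin{proof}
Let $A_1,B_1,A_2,B_2$ be the symplectic basis of homology with periods $\alpha,i\alpha,m,i$. Define
\[ TA_1=eA_1+A_2,\quad TB_1=eB_1+mB_2,\quad TA_2=mA_1,\quad TB_2=B_1. \]
Then $T$ is self-adjoint, satisfies $T^2=eT+m$, and multiplies periods by $\alpha$. Its eigenspaces in cohomology are the span of $\Re\omega,\Im\omega$ and the symplectic complement of that span, so $T$ is an endomorphism of the Jacobian. It generates a proper subring because its matrix has an off-diagonal entry equal to one.
\end{proof}

For $j=1,2$, choose a basis $(a_j,\tau_j)$ of the lattice of $E_j$ with $a_j>0$ and $h_j:=\Im\tau_j>0$. We take $(a_1,\tau_1)=(\alpha,i\alpha)$. The numbers $a_2$ and $h_2$ are integers, depending on $\Lambda$, with $a_2h_2=m$. Set $a_0=a_1+a_2$. Since $\alpha$ is irrational,
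\begin{equation}\label{E:rational}
h_j\in\Q a_j \quad\text{and}\quad a_0\notin\Q a_j \qquad\text{for } j=1,2.
\end{equation}

Throughout we write $t=\Im\sigma$. Let $S_\Lambda$ be the strip of slits $\sigma$ with $0<t<\min(h_1,h_2)$. For $\sigma\in S_\Lambda$ the surface $X(\Lambda,\sigma)$ has three horizontal cylinders (see Figure~\ref{F:tori}), which we take to be open:
\begin{align*}
C_0&=\{0<\Im z<t\}/a_0\Z,\\
C_j&=\{t-h_j<\Im z<0\}/a_j\Z\ \subset E_j \qquad (j=1,2).
\end{align*}
The cylinder $C_0$ is made of the parallelogram $[0,a_1]+[0,\sigma]$ from $E_1$ and the parallelogram $[a_1,a_0]+[0,\sigma]$ from $E_2$. Every horizontal saddle connection has $C_0$ on one side and $C_1$ or $C_2$ on the other. The coordinate changes are translations that do not depend on $\sigma$.

The cylinders $C_0,C_1,C_2$ are crossed by saddle connections with periods
\[ \sigma,\qquad \tau_1-\sigma,\qquad \tau_2-\sigma, \]
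which we call the \emph{cross vectors}. The gluing of the cylinders, in the coordinates above, depends only on the cross vectors modulo $a_0,a_1,a_2$ respectively.

\begin{figure}[h]
\centering
\begin{tikzpicture}
\fill[gray!25] (0,2.1) rectangle (2.6,2.6);
\draw (0,0) rectangle (2.6,2.6);
\draw[dotted] (0,2.1) -- (2.6,2.1);
\draw[very thick] (.6,2.1) -- (1,2.6);
\node[below] at (.6,2.1) {$0$}; \node[above] at (1,2.6) {$\sigma$};
\node at (1.9,2.35) {$C_0$}; \node at (1.3,1) {$C_1$};
\node[left] at (0,1.3) {$\alpha$}; \node[below] at (1.3,0) {$\alpha$};
\fill[gray!25] (4,1) rectangle (8.5,1.5);
\draw (4,0) rectangle (8.5,1.5);
\draw[dotted] (4,1) -- (8.5,1);
\draw[very thick] (4.6,1) -- (5,1.5);
\node[below] at (4.6,1) {$0$}; \node[above] at (5,1.5) {$\sigma$};
\node at (6.5,1.25) {$C_0$}; \node at (6.5,.5) {$C_2$};
\node[right] at (8.5,.75) {$1$}; \node[below] at (6.25,0) {$m$};
\end{tikzpicture}
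\caption{The surface $X(\Lambda_0,\sigma)$. When $D>5$ the square is taller and the rectangle is wider.}
\label{F:tori}
\end{figure}

\section{Proof of Theorem~\ref{T} - Varying the Slit}\label{S:proof}

By Theorems~\ref{T:Mc} and~\ref{T:known}, we only need to consider surfaces whose orbit closure is $\M=\Omega E_D(1,1)$ with $D$ not a square. The surfaces $g\cdot X(\Lambda_0,\sigma)$ with $g\in\GL^+(2,\R)$ and $\sigma\in S_{\Lambda_0}$ lie in $\M$ by Lemma~\ref{L:model}. They form an open subset of $\M$ by a dimension count, so every dense orbit contains one. This justifies the following.

\begin{ass}\label{A:main}
The surface $(X,\omega)$ is $X(\Lambda_0,\sigma_0)$ with $\sigma_0\in S_{\Lambda_0}$, its orbit is dense in $\M$, and $p$ is a periodic point on it. Let $\N$ be the orbit closure of $(X,\omega;p)$. A nonsingular point $q$ on a surface $Y$ will be called \emph{marked} if $(Y;q)\in\N$.
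\end{ass}

We first record what is needed from Theorem~\ref{T:EMM}.

\begin{lemma}\label{L:linear}
The following hold.
\begin{enumerate}
\item On any surface, a compact set that avoids the zeros contains only finitely many marked points.
\item There is a real number $\kappa$ such that $p+\kappa(\sigma-\sigma_0)$ is marked on $X(\Lambda_0,\sigma)$ for all $\sigma$ near $\sigma_0$.
\item Let $\sigma$ range over a connected open set $U$. Let $q(\sigma)$ be a continuously varying nonsingular point of $X(\Lambda,\sigma)$ that is locally of the form $c+\kappa\sigma$ with $c$ constant. If $q(\sigma)$ is marked on a nonempty open subset of $U$, then it is marked on all of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\N$ is closed and is locally a finite union of three-dimensional linear pieces defined over $\R$. In particular it is an analytic set, which gives (3).

Suppose that one piece contains the direction that moves only the marked point. By connectedness all of them do. On each surface the marked points then form an open and closed subset of the complement of the zeros. Hence $\N$ is the full preimage of a closed set containing the orbit of $(X,\omega)$, and so has dimension four. This contradicts the periodicity of $p$.

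It follows that each piece is a graph over an open subset of $\M$, on which the position of the marked point is a real linear combination of the periods of the unmarked surface. This gives (1). It also gives (2), since the absolute periods of $X(\Lambda_0,\sigma)$ are constant.
\end{proof}

Replacing $p$ with its image under the hyperelliptic involution amounts to acting by $-\mathrm{Id}$. This preserves $\N$ and replaces $\kappa$ with $1-\kappa$.

\begin{ass}\label{A:kappa}
The number $\kappa$ is fixed from now on, and $\kappa\le\frac12$.
\end{ass}

\begin{lemma}[Twisting Lemma]\label{L:twist}
Let $j\in\{0,1,2\}$ and $c\in\C$. Suppose that $c+\kappa\sigma$ is a marked point of $C_j\subset X(\Lambda,\sigma)$ for all $\sigma$ in a nonempty open set $U\subseteq S_\Lambda$. Set
\[ y=\Im c, \qquad \delta=\frac{a_2y}{\alpha}+\kappa a_0. \]
Then $y$ and $\delta$ belong to $\Q a_j$. Moreover, if $\Lambda'=a_2\Z+(\tau_2-e)\Z$, then $c+\delta+\kappa\sigma$ is a marked point of $C_j\subset X(\Lambda',\sigma)$ for all $\sigma\in U$.
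\end{lemma}
\begin{proof}
Fix $\sigma\in U$ and integers $k$ and $n$. Let $g(z)=z+u\Im z$ be the shear with $u=ka_2+na_2/\alpha$, and let $\sigma^*=g^{-1}(\sigma+na_0)$. The slits $\sigma$ and $\sigma^*$ differ only in their real parts. Changing the real part of the slit keeps the point inside $C_j$, so $c+\kappa\sigma^*$ is marked on $X(\Lambda,\sigma^*)$ by Lemma~\ref{L:linear}(3).

Now apply $g$ to this marked surface. The cross vectors of the image exceed those of $X(\Lambda,\sigma)$ by $na_0$ in $C_0$, and by
\begin{align*}
uh_1-na_0&=(ka_2-n)a_1 &&\text{in } C_1,\\
uh_2-na_0&=(kh_2-n)a_2-ne &&\text{in } C_2,
\end{align*}
where we used $a_2h_2/\alpha=\alpha-e$. The image is therefore the surface $X(\Lambda^{(n)},\sigma)$, where $\Lambda^{(n)}=a_2\Z+(\tau_2-ne)\Z$. Its marked point is
\[ g(c+\kappa\sigma^*)=c+\kappa\sigma+ka_2y+n\delta\ \in C_j. \]
The choice $(k,n)=(0,1)$ gives the last claim. When $a_2$ divides $n$ we have $\Lambda^{(n)}=\Lambda$, and all of the resulting points lie on one closed leaf of $X(\Lambda,\sigma)$, of length $a_j$. There are only finitely many of them by Lemma~\ref{L:linear}(1), so $y,\delta\in\Q a_j$.
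\end{proof}

\begin{lemma}\label{L:stay}
Under the hypotheses of Lemma~\ref{L:twist}, $c+\kappa\sigma$ is a marked point of $C_j$ for every $\sigma\in S_\Lambda$.
\end{lemma}
\begin{proof}
Whether the point lies in $C_j$ depends only on $t$, and by Lemma~\ref{L:linear}(3) it is marked for as long as it does. Suppose that it reaches a boundary circle of $C_j$ at $t=t_1$, where $0<t_1<\min(h_1,h_2)$. Its signed height above that circle is a nonconstant affine function $d_0+d_1t$. This function vanishes at $t_1>0$, so $d_0\ne0$. The number $d_0$ is $y$, or is $y+h_j$ if the circle is the bottom of $C_1$ or $C_2$. Hence $d_0\in\Q a_j$ by Lemma~\ref{L:twist} and~\eqref{E:rational}.

The vector from any zero on the circle to the point is a constant plus $d_1\sigma$. We may thus choose $\Re\sigma$ so that the point misses the zeros at $t=t_1$. It then crosses a saddle connection into an adjacent cylinder $C_k$, and it remains marked by Lemma~\ref{L:linear}(3). The argument of the previous paragraph, applied in $C_k$ to the same height function, gives $d_0\in\Q a_k$. Exactly one of $j$ and $k$ is zero, so this contradicts~\eqref{E:rational}.
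\end{proof}

We can now shrink the slit, after which we are free to change direction.

\begin{defn}
A point $c$ of $E_1$ or $E_2$ is an \emph{anchor} for $\Lambda$ if the point $c+\kappa\sigma$ of that torus is marked on $X(\Lambda,\sigma)$ for all sufficiently small $\sigma\ne0$. When $c=0$ and $\kappa>0$ this point lies on the slit, and we take it on the left bank in that torus.
\end{defn}

If $c\in E_j$ is an anchor for $\Lambda$ and $g\in\SL(2,\Z)$, then by~\eqref{E:action} the point $gc$ is an anchor for $g\Lambda$, in the torus with the same index $j$.

Represent a point $c\in E_j$ by a complex number with $-h_j<\Im c\le0$. For small $\sigma\in S_\Lambda$, the point $c+\kappa\sigma$ of $E_j$ is located as follows.
\begin{enumerate}
\item[(A)] If $\Im c\ne0$ or $\kappa<0$, it lies in $C_j$ and has coordinate $c+\kappa\sigma$.
\item[(B)] If $\Im c=0$ and $\kappa\ge0$, it lies in $C_0$, or on the bottom of $C_0$ when $\kappa=0$. Taking $0<c\le a_j$, its coordinate is $x+\kappa\sigma$, where $x=c$ for $j=1$ and $x=a_1+c$ for $j=2$.
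\end{enumerate}
If this point is marked for all small $\sigma\in S_\Lambda$, then $c$ is an anchor. Indeed, as $\sigma$ ranges over a small punctured disk the point never crosses the slit, since it is either far from the slit or a fixed real multiple of $\sigma$. So it varies continuously and Lemma~\ref{L:linear}(3) applies.

\begin{lemma}\label{L:anchor}
There is an anchor $c$ for $\Lambda_0$ such that $p$ is given by the coordinate formula in \textup{(A)} or \textup{(B)} at $\sigma=\sigma_0$.
\end{lemma}
\begin{proof}
Consider the marked point $p+\kappa(\sigma-\sigma_0)$ for $\sigma$ near $\sigma_0$. If it lies in a cylinder for some such $\sigma$, then by Lemma~\ref{L:stay} it is a marked point of that cylinder for all $\sigma\in S_{\Lambda_0}$. If not, it stays on a horizontal saddle connection, so $\kappa\in\{0,1\}$. Then $\kappa=0$, the point is stationary on the bottom of $C_0$, and it is marked for all $\sigma\in S_{\Lambda_0}$ by Lemma~\ref{L:linear}(3). In both cases, letting $\sigma$ tend to zero shows that its coordinate has the form (A) or (B).
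\end{proof}

We call this $c$ the anchor of $p$.

\begin{lemma}\label{L:two}
Every anchor $c\in E_j$ satisfies $2c=0$. If $c\ne0$, then after applying a suitable element of $\SL(2,\Z)$ to $\Lambda$ we have
\[ \left(\kappa-\tfrac12\right)a_0\in\Q a_j. \]
\end{lemma}
\begin{proof}
Suppose first that $y=\Im c$ lies in $(-h_j,0)$. The point $-c$ is also an anchor for $\Lambda$, and its representative has imaginary part $-h_j-y$. Both anchors are of type (A). Applying Lemma~\ref{L:twist} to each and subtracting, we find that
\[ 2y+h_j \qquad\text{and}\qquad \frac{a_2}{\alpha}(2y+h_j) \]
both belong to $\Q a_j$. Since $\alpha$ is irrational, $y=-h_j/2$.

Thus, for every anchor, $2c$ lies on the horizontal circle through the origin of $E_j$. Each of the vectors $a_j$ and $\tau_j$ can be made horizontal by $\SL(2,\Z)$, so $2c$ lies on the circles through the origin in both of these directions. These circles meet only at the origin, so $2c=0$.

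If $c\ne0$, then $c$ misses one of the two circles. Make that circle horizontal, so that $y=-h_j/2$. Lemma~\ref{L:twist} gives
\[ \delta=\left(\kappa-\tfrac12\right)a_0+\tfrac12\left(a_0-\frac{a_2h_j}{\alpha}\right)\in\Q a_j. \]
The last parenthesis equals $\alpha$ if $j=1$ and $a_2+e$ if $j=2$. In both cases it lies in $\Q a_j$, and the claim follows.
\end{proof}

In particular, every anchor is half of a lattice vector, so it can be moved by $\SL(2,\Z)$ to an anchor with $\Im c=0$.

\begin{proof}[Proof of Theorem~\ref{T}]
Let $c\in E_j$ be the anchor of $p$. There are two cases, according to the sign of $\kappa$.

\medskip
\noindent\textbf{Case 1: $0\le\kappa\le\frac12$}

The number $\kappa$ is rational. To see this when $\kappa>0$, move $c$ to an anchor with zero imaginary part. That anchor is of type (B), and Lemma~\ref{L:twist} in $C_0$ gives $\delta=\kappa a_0\in\Q a_0$.

If $c\ne0$, then Lemma~\ref{L:two} and~\eqref{E:rational} now force $\kappa=\frac12$. So $p=c+\sigma_0/2$ with $c$ of order two, and $p$ is a Weierstrass point.

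Suppose instead that $c=0$. Then $\kappa>0$, since marked points are nonsingular, and we are in (B) with $x=a_1$ or $x=a_1+a_2$. By Lemma~\ref{L:twist}, the point $x+\kappa a_0+\kappa\sigma$ of $C_0$ is marked on $X(\Lambda',\sigma)$ for small $\sigma\in S_{\Lambda'}$, so it comes from an anchor for $\Lambda'$. By Lemma~\ref{L:two}, the number $x+\kappa(a_1+a_2)$ is congruent modulo $a_1+a_2$ to one of
\[ \tfrac12a_1,\qquad a_1,\qquad a_1+\tfrac12a_2,\qquad a_1+a_2. \]
The numbers $a_1$ and $a_2$ are linearly independent over $\Q$. Each entry of the list has at least one integer coefficient, whereas $x+\kappa(a_1+a_2)$ has none. This is a contradiction.

\medskip
\noindent\textbf{Case 2: $\kappa<0$}

All anchors are now of type (A). Given any $\Lambda$ and any anchor in $E_j$, with imaginary part $y\le0$, Lemma~\ref{L:stay} shows that $t-h_j<y+\kappa t\le\kappa t$ whenever $0<t<\min(h_1,h_2)$. Therefore
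\begin{equation}\label{E:tall}
(1-\kappa)\min(h_1,h_2)\le h_j.
\end{equation}
Since $1-\kappa>1$, a torus that contains an anchor is strictly taller than the other torus.

Apply this to the anchor $c$ for $\Lambda_0$ and to the anchor $ic$ for $i\Lambda_0$. The heights $(h_1,h_2)$ are $(\alpha,1)$ in the first case and $(\alpha,m)$ in the second. The first case gives $j=1$, and the second then gives $\alpha>m$. By~\eqref{E:alpha}, $D=5$.

It remains to locate $p$. Since $m=1$, the only lattice is $\Lambda=\Z^2$. We have $a_1=h_1=\phi$, $a_2=h_2=1$ and $a_0=\phi^2$, and all anchors lie in $E_1$. Applying Lemma~\ref{L:twist} to an anchor with zero imaginary part gives $\kappa a_0\in\Q a_1$. A nonzero anchor would also give $(\kappa-\frac12)a_0\in\Q a_1$ by Lemma~\ref{L:two}, contradicting~\eqref{E:rational}. Hence $0\in E_1$ is the only anchor.

The last claim of Lemma~\ref{L:twist} shows that $\delta=\kappa\phi^2\in E_1$ is an anchor as well. So $\kappa\phi^2\in\phi\Z$, that is, $\kappa\phi$ is a negative integer. On the other hand,~\eqref{E:tall} reads $1-\kappa\le\phi$, that is, $\kappa\phi\ge-1$. It follows that $\kappa=-1/\phi=1-\phi$.

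Undoing the normalization in Assumption~\ref{A:kappa}, we conclude that a periodic point of $(X,\omega)$ other than a Weierstrass point must be one of the points $(1-\phi)\sigma_0$ and $\phi\sigma_0$ of $E_1$. The golden points are two such periodic points, so they are exactly these two.
\end{proof}

\begin{rem}
The final identification can also be checked directly. The vector from the zero $\sigma-i\phi$ on the bottom of $C_1$ to the point $(1-\phi)\sigma$ is $\phi(i-\sigma)$, which is $\phi$ times the cross vector of $C_2$. This is the linear equation by which the golden points are described in~\cite[Section 2]{Apisa}.
\end{rem}

\begin{thebibliography}{EMM15}

\bibitem[Api17]{Apisa}
Paul Apisa, \emph{Periodic points in genus two: holomorphic sections over Hilbert modular varieties, Teichm\"uller dynamics, and billiards}, arXiv:1710.05505 (2017).

\bibitem[Api20]{ApisaStrata}
Paul Apisa, \emph{$\GL_2\R$-invariant measures in marked strata: generic marked points, Earle-Kra for strata, and illumination}, Geom. Topol. \textbf{24} (2020), no.~1, 373--408.

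\bibitem[EM18]{EM}
Alex Eskin and Maryam Mirzakhani, \emph{Invariant and stationary measures for the $\SL(2,\R)$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 95--324.

\bibitem[EMM15]{EMM}
Alex Eskin, Maryam Mirzakhani, and Amir Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$ action on moduli space}, Ann. of Math. (2) \textbf{182} (2015), no.~2, 673--721.

\bibitem[Fre22]{Fre}
Sam Freedman, \emph{Periodic points of Prym eigenforms}, arXiv:2210.13503 (2022).

\bibitem[GHS03]{GHS}
Eugene Gutkin, Pascal Hubert, and Thomas~A. Schmidt, \emph{Affine diffeomorphisms of translation surfaces: periodic points, Fuchsian groups, and arithmeticity}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), no.~6, 847--866.

\bibitem[KM16]{KM}
Abhinav Kumar and Ronen~E. Mukamel, \emph{Real multiplication through explicit correspondences}, LMS J. Comput. Math. \textbf{19} (2016), suppl.~A, 29--42.

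\bibitem[McM06]{Mc06}
Curtis~T. McMullen, \emph{Teichm\"uller curves in genus two: torsion divisors and ratios of sines}, Invent. Math. \textbf{165} (2006), no.~3, 651--672.

\bibitem[McM07]{Mc07}
Curtis~T. McMullen, \emph{Dynamics of $\SL_2(\R)$ over moduli space in genus two}, Ann. of Math. (2) \textbf{165} (2007), no.~2, 397--456.

\bibitem[M\"ol06]{Mol}
Martin M\"oller, \emph{Periodic points on Veech surfaces and the Mordell-Weil group over a Teichm\"uller curve}, Invent. Math. \textbf{165} (2006), no.~3, 633--649.

\bibitem[MW17]{MW}
Maryam Mirzakhani and Alex Wright, \emph{The boundary of an affine invariant submanifold}, Invent. Math. \textbf{209} (2017), no.~3, 927--984.

\end{thebibliography}
\end{document}
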